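\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=1.5in,top=1.25in,right=1.5in,nohead,bottom=1.25in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\lat}{\mathcal{L}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\IH}{IH}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\coker}{coker}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\bf Remark}
\newtheorem{example}[theorem]{\bf Example}

\begin{document}
\title{Kazhdan--Lusztig coefficients and matroid maps}
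\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A conjecture of Nasr predicts that the Kazhdan--Lusztig polynomial and the $Z$-polynomial of a matroid decrease coefficientwise under rank-preserving weak maps. Using the induced map on lattices of flats, we show that such a weak map between loopless matroids destroys at least as many hyperplanes as points. This proves the conjecture for the linear Kazhdan--Lusztig coefficient in every rank, for the Kazhdan--Lusztig polynomial in rank at most four, and for the $Z$-polynomial in rank at most five. The general conjecture remains open. We also answer negatively the question, raised by Elias, Miyata, Proudfoot, and Wakefield's coauthor Vecchi, of whether intersection cohomology extends to a functor that sends weak maps to surjections.
\end{abstract}

\section{Introduction}

One of the main results of modern matroid theory is the theorem of Braden, Huh, Matherne, Proudfoot, and Wang \cite{BHMPW} that the Kazhdan--Lusztig polynomial $P_M$ of a matroid \cite{EPW} has nonnegative coefficients. They realize the $Z$-polynomial $Z_M$ \cite{PXY} as the Poincar\'e polynomial of an intersection cohomology module, and $P_M$ as that of its stalk. The first nontrivial case is classical. If $M$ has rank $r$ and has $W_k(M)$ flats of rank $k$, then the linear coefficient of $P_M$ is $W_{r-1}(M)-W_1(M)$, which is nonnegative by the theorem of de Bruijn and Erd\H{o}s \cite{dBE} and its extension to higher rank \cite{BK,Greene}.

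Many invariants decrease when a matroid is moved into more special position, that is, under a weak map. Lucas \cite{Lucas} proved this for the Whitney numbers. Stamps \cite{Stamps} explained the case of the Whitney numbers of the first kind topologically: a weak map induces an order-preserving map between lattices of flats, hence a map between Engstr\"om's representations \cite{Engstrom}, and the two are compared in homology one flat of the target at a time. Similar inequalities are now known for flag $h$-vectors \cite{LM}, Chow polynomials \cite{EMPV}, evaluations of the Tutte polynomial \cite{CO}, and topological zeta functions \cite{FV}. Nasr, extending a conjecture of Gedeon about uniform matroids, predicted the same behavior for $P_M$ and $Z_M$, see \cite[Section 8.4]{EMPV}. The closest results concern relaxations of stressed hyperplanes, and give Gedeon's conjecture for paving matroids \cite{LNR,FNV}. An arbitrary weak map need not come from a matroid subdivision or from a degeneration of vector configurations \cite{LM}. To our knowledge, Nasr's conjecture was open even in rank three.

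In this paper, we prove that every rank-preserving weak map $M\to N$ between loopless matroids of rank $r$ satisfies
\[
W_k(M)-W_k(N)\ \geq\ W_1(M)-W_1(N)\qquad\text{for } 1\leq k\leq r-1.
\]
This settles the conjecture for the linear coefficient of $P_M$ in every rank, even equivariantly. It follows that the conjecture holds for $P_M$ in rank at most four and for $Z_M$ in rank at most five. We fall short of the full conjecture: the first case we do not reach is the quadratic coefficient of $P_M$ in rank five.

Elias, Miyata, Proudfoot, and Vecchi \cite[Section 8.4]{EMPV} leave open whether the modules of \cite{BHMPW} can be made functorial for weak maps, with surjective or valuative structure maps. Surjective maps would prove the whole conjecture. We show that they do not exist, for the module or for its stalk, and that the stalk has no valuative extension either. The obstruction resembles an example of Stamps, in which the induced maps on flats fail to compose.

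As in \cite{Stamps}, we work with the induced map on flats. We write the linear coefficient as the dimension of the homology of a complex, and use this map to build a surjection of complexes. The main point is that the differential on the side of $M$ is chosen to depend on $N$. Over each flat $F$ of $N$, the flats of $M$ of the same rank partition the bases of $F$. This splits a quadratic form into pieces with one positive eigenvalue each, and the splitting controls the kernel of the differential. The device is modeled on the eigenvalue proof of the Graham--Pollak theorem \cite{GP}, and on the standard deduction of the hard Lefschetz property from the Hodge--Riemann relations in lower dimension.

All matroids and groups below are finite. We call flats of rank one, rank two, and corank one \emph{points}, \emph{lines}, and \emph{hyperplanes}.

Section 2 collects the background on weak maps, Kazhdan--Lusztig polynomials, and basis polynomials. Section 3 contains the inequality and its consequences. Section 4 treats functoriality, and Section 5 lists what remains open. An appendix makes the rank three case elementary.

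\section{Background}

This section fixes notation and states the results that we use without proof.

\subsection{Matroids}

We refer to \cite{Oxley} for the basic theory. For a matroid $M$ on $E$, we write $\rk_M$ and $\cl_M$ for its rank function and closure, $\lat(M)$ for its lattice of flats, and $\lat_k(M)$ for the set of flats of rank $k$. For $x\in\R^E$ and $X\subseteq E$, we put $x(X)=\sum_{e\in X}x_e$.

\begin{definition}
Let $M$ and $N$ be matroids on $E$. The identity of $E$ is a \emph{weak map} $\tau:M\to N$ if every independent set of $N$ is independent in $M$, or equivalently if $\rk_N(X)\leq\rk_M(X)$ for all $X\subseteq E$. It is \emph{rank-preserving} if $\rk(M)=\rk(N)$. The \emph{induced map} $\tau^{\#}:\lat(M)\to\lat(N)$ is given by $\tau^{\#}(G)=\cl_N(G)$.
\end{definition}

\begin{remark}\label{reduce}
Every surjective weak map can be put in this form without changing either lattice of flats \cite[Section 2.1]{Stamps}. If $N$ is loopless, then so is $M$, and elements that are parallel in $M$ are parallel in $N$. In that case both matroids descend to the set of points of $M$, compatibly with any symmetries, and we may assume that $M$ is simple.
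\end{remark}

The next lemma is a standard linear form of the de Bruijn--Erd\H{o}s theorem. We include the short proof.

\begin{lemma}\label{incidence}
Let $M$ be simple and let $1\leq k<\rk(M)$. If $x\in\R^E$ satisfies $x(G)=0$ for every $G\in\lat_k(M)$, then $x=0$.
\end{lemma}

\begin{proof}
A flat $F$ of rank less than $k$ has $d_F\geq 2$ covers, and their complements of $F$ partition $E\setminus F$. Hence
\[
(d_F-1)\,x(F)=\sum_{G\text{ covers }F}x(G)\ -\ x(E).
\]
Changing the sign of $x$ if necessary, assume that $x(E)\geq0$. By downward induction on rank, $x(F)\leq -x(E)/(d_F-1)\leq0$ whenever $\rk_M(F)<k$. Taking $F=\emptyset$ gives $x(E)=0$. A second downward induction gives $x(F)=0$ for all flats of rank at most $k$, and these include the singletons.
\end{proof}

\subsection{Kazhdan--Lusztig Polynomials}

The polynomials $P_M(t)$ of loopless matroids are determined by three conditions \cite{EPW,PXY,BHMPW}. If $M$ has rank zero, then $P_M=1$. If $M$ has rank $r>0$, then $\deg P_M<r/2$. Finally, the polynomial
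\[
Z_M(t)=\sum_{F\in\lat(M)}t^{\rk_M(F)}P_{M/F}(t)
\]
satisfies $t^rZ_M(t^{-1})=Z_M(t)$. This formula depends only on $\lat(M)$, and we also use it when $M$ has loops. The constant term of $P_M$ is $1$, and for $r\geq2$ we have
\begin{equation}\label{linear}
[t]\,P_M=W_{r-1}(M)-W_1(M).
\end{equation}

\begin{conjecture}[Nasr, see {\cite[Section 8.4]{EMPV}}]\label{nasr}
If $M\to N$ is a rank-preserving weak map between loopless matroids, then $P_M-P_N$ and $Z_M-Z_N$ have nonnegative coefficients.
\end{conjecture}

Let $\IH(M)$ be the intersection cohomology module of $M$ and let $\IH(M)_\emptyset$ be its stalk. These are graded rational representations of $\Aut(M)$, with Poincar\'e polynomials $Z_M$ and $P_M$. We need only two of their graded pieces. We write $[V]$ for the class of a representation, and $[S]$ for the class of the permutation representation on a set $S$.

\begin{proposition}[{\cite{GPY}, \cite[Section 1.2]{BHMPW}}]\label{characters}
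If $M$ is loopless of rank $r\geq2$, then
\[
[\IH^{r-1}(M)]=[\lat_{r-1}(M)]\quad\text{and}\quad[\IH^1(M)_\emptyset]=[\lat_{r-1}(M)]-[\lat_1(M)].
\]
\end{proposition}

\subsection{Basis Polynomials}

Let $N$ be a matroid on $E$. For $X\subseteq E$, let $f_X(z)=\sum_B\prod_{e\in B}z_e$, where $B$ runs over the bases of the restriction $N|X$. Writing $\one$ for the all-ones vector, we define a linear form $\lambda_X$ and a quadratic form $q_X$ on $\R^E$ by
\[
f_X(\one+sx)=f_X(\one)+\lambda_X(x)\,s+q_X(x)\,s^2+\cdots.
\]
Whenever two matroids $M$ and $N$ are present, these symbols refer to $N$.

The following theorem is the only deep input to Section 3. The count of positive eigenvalues goes back to Huh and Wang \cite{HW}.

\begin{theorem}[Murai, Nagaoka, and Yazawa \cite{MNY}]\label{hessian}
The Hessian matrix of the basis polynomial of a simple matroid of rank at least two has signature $(+,-,\dots,-)$ at every point with positive coordinates.
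\end{theorem}

\begin{lemma}\label{index}
Suppose that $N|X$ is loopless of rank $k\geq2$, and let $x\in\R^E$.
\begin{enumerate}
\item If $x(A)=0$ for every point $A$ of $N|X$, then $\lambda_X(x)=q_X(x)=0$.
\item If $\lambda_X(x)=0$, then $q_X(x)\leq0$. Equality forces $x(A)=0$ for every point $A$ of $N|X$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $g$ be the basis polynomial of the simplification of $N|X$, and let $\pi(z)$ be the vector of sums $z(A)$ over the points $A$ of $N|X$. Then $f_X=g\circ\pi$, which proves (1). For (2), let $h$ be the Hessian form of $g$ at $a=\pi(\one)$, and put $u=\pi(x)$. Euler's identity gives
\[
h(a,a)=k(k-1)g(a)>0,\qquad h(a,u)=(k-1)\lambda_X(x)=0.
\]
By Theorem \ref{hessian}, $h$ is negative definite on the orthogonal complement of $a$. Since $h(u,u)=2q_X(x)$, the claim follows.
\end{proof}

\section{Kazhdan--Lusztig Coefficients and Matroid Maps}

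In this section we prove our main inequality and apply it to Conjecture \ref{nasr}. Both sides of the inequality are nonnegative by \cite{Lucas}, so the difficulty is to compare them when the weak map merges points. We begin with the fibers of the induced map.

\begin{definition}
Let $\tau:M\to N$ be a weak map. A flat $G$ of $M$ is \emph{tight} if $\rk_N(G)=\rk_M(G)$. It \emph{lies over} the flat $\tau^{\#}(G)$ of $N$.
\end{definition}

Stamps \cite[Section 2.1]{Stamps} observed that a tight flat lies over every flat of $N$. We need the following refinement.

\begin{lemma}\label{fibers}
For each $F\in\lat(N)$, the sets of bases of $N|G$, as $G$ runs over the tight flats lying over $F$, partition the set of bases of $N|F$. In particular there is at least one such $G$, and
\[
\lambda_F=\sum_G\lambda_G\qquad\text{and}\qquad q_F=\sum_Gq_G.
\]
\end{lemma}

\begin{proof}
If $G$ is a tight flat over $F$, then $G\subseteq F$ and $\rk_N(G)=\rk_N(F)$, so every basis of $N|G$ is a basis of $N|F$. Conversely, a basis $B$ of $N|F$ is independent in $M$. The flat $G=\cl_M(B)$ therefore satisfies $|B|\leq\rk_N(G)\leq\rk_M(G)=|B|$. Thus $G$ is tight and lies over $\cl_N(B)=F$. Any tight flat over $F$ that contains $B$ has rank $|B|$ in $M$, and so equals $G$. It follows that $f_F=\sum_Gf_G$.
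\end{proof}

\subsection{A Surjection of Complexes}

Throughout this subsection, $\tau:M\to N$ is a weak map with $M$ simple and $N$ loopless, and $k$ is an integer with
\[
2\leq k\leq\rk(N)\qquad\text{and}\qquad k<\rk(M).
\]
Put $C_j(M)=\R^{\lat_j(M)}$, so that $C_1(M)=\R^E$. Define $\varphi_j:C_j(M)\to C_j(N)$ by letting $(\varphi_jw)_F$ be the sum of $w_G$ over the tight flats $G$ lying over $F$. This map is surjective by Lemma \ref{fibers}. Every point of $M$ is tight, so $(\varphi_1x)_A=x(A)$ for each point $A$ of $N$.

\begin{definition}
The linear maps $\partial_\tau:C_1(M)\to C_k(M)$ and $\partial_N:C_1(N)\to C_k(N)$ are given by
\[
(\partial_\tau x)_G=\begin{cases}\lambda_G(x)&\text{if $G$ is tight,}\\ x(G)&\text{otherwise,}\end{cases}
\qquad\text{and}\qquad
(\partial_N\varphi_1x)_F=\lambda_F(x).
\]
\end{definition}

A flat of $N$ is a union of points of $N$, so $\partial_N$ is well defined by Lemma \ref{index}(1).

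\begin{theorem}\label{main}
The square
\[
\begin{matrix}
 & & \partial_\tau & & \\
 & C_1(M) & \longrightarrow & C_k(M) & \\
\varphi_1 & \downarrow & & \downarrow & \varphi_k\\
 & C_1(N) & \longrightarrow & C_k(N) & \\
 & & \partial_N & &
\end{matrix}
\]
commutes, and $\partial_\tau$ maps $\ker\varphi_1$ injectively into $\ker\varphi_k$.
\end{theorem}

\begin{proof}
Commutativity is the identity $\lambda_F=\sum_G\lambda_G$ of Lemma \ref{fibers}. It implies that $\partial_\tau$ maps $\ker\varphi_1$ into $\ker\varphi_k$.

Suppose that $\varphi_1x=0$ and $\partial_\tau x=0$. We claim that $x(G)=0$ for every $G\in\lat_k(M)$. If $G$ is not tight, this is the equation $(\partial_\tau x)_G=0$.

To treat the tight flats, fix $F\in\lat_k(N)$. Since $\varphi_1x=0$, Lemma \ref{index}(1) gives $q_F(x)=0$. For each tight flat $G$ over $F$, the matroid $N|G$ is loopless of rank $k$ and $\lambda_G(x)=0$, so $q_G(x)\leq0$ by Lemma \ref{index}(2). By Lemma \ref{fibers},
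\[
\sum_Gq_G(x)=q_F(x)=0,
\]
and hence every term vanishes. The equality case of Lemma \ref{index}(2) now shows that $x$ sums to zero on each point of $N|G$. These points partition $G$, so $x(G)=0$.

This proves the claim, and Lemma \ref{incidence} gives $x=0$.
\end{proof}

As in \cite{Stamps}, the theorem can be read as a surjection in homology, where we regard each row of the square as a two-term complex.

\begin{corollary}\label{homology}
If $k<\rk(N)$, then $\partial_\tau$ and $\partial_N$ are injective, and $\varphi_k$ induces a surjection $\coker\partial_\tau\to\coker\partial_N$.
\end{corollary}

\begin{proof}
Suppose that $\lambda_F(x)=0$ for all $F\in\lat_k(N)$. Let $f$ be the basis polynomial of the truncation of $N$ to rank $k+1$. For each $e\in E$, the derivative $\partial f/\partial z_e$ is the sum of $f_F$ over the flats $F\in\lat_k(N)$ that do not contain $e$. Hence $x$ lies in the kernel of the Hessian of $f$ at $\one$. By Theorem \ref{hessian}, applied to the simplification, this kernel is $\ker\varphi_1$. Thus $\partial_N$ is injective, and so is $\partial_\tau$ by Theorem \ref{main}. The last statement holds because $\varphi_k$ is onto.
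\end{proof}

\begin{example}
The flats that are not tight cannot be ignored. Let $M$ consist of the four vertices of a square in the real plane, together with the horizontal and vertical points at infinity. Let $N$ be the rank three matroid whose three points are the set of vertices and the two points at infinity. Let $x$ take alternating values $\pm1$ around the square and vanish at infinity. Then $\varphi_1x=0$, and $\lambda_G(x)=0$ for every tight line $G$. Only the two diagonals, which are not tight, detect $x$.
\end{example}

\subsection{Consequences for the Polynomials}

We first record the inequality for numbers of flats.

\begin{theorem}\label{counts}
Let $M\to N$ be a weak map between loopless matroids. If $1\leq k\leq\rk(N)$ and $k<\rk(M)$, then
\[
W_k(M)-W_k(N)\ \geq\ W_1(M)-W_1(N).
\]
Moreover, if a group $\Gamma$ acts on $E$ preserving $M$ and $N$, then
\[
[\lat_k(M)]-[\lat_k(N)]-[\lat_1(M)]+[\lat_1(N)]
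\]
is the class of a representation of $\Gamma$.
\end{theorem}

\begin{proof}
The case $k=1$ is trivial, and by Remark \ref{reduce} we may assume that $M$ is simple. The maps in Theorem \ref{main} are $\Gamma$-equivariant and have integer matrices. Since $\varphi_1$ and $\varphi_k$ are onto, the displayed class is that of $\ker\varphi_k/\partial_\tau(\ker\varphi_1)$. Taking dimensions gives the inequality.
\end{proof}

\begin{corollary}\label{P}
If $M\to N$ is a rank-preserving weak map between loopless matroids, then $[t]P_M\geq[t]P_N$. More strongly, $\IH^1(N)_\emptyset$ is isomorphic to a quotient of $\IH^1(M)_\emptyset$ as a representation of $\Aut(M)\cap\Aut(N)$. If the rank is at most four, then $P_M-P_N$ has nonnegative coefficients.
\end{corollary}

\begin{proof}
In rank $r\leq2$ both polynomials equal $1$. For $r\geq3$, combine Theorem \ref{counts} for $k=r-1$ with (\ref{linear}) and Proposition \ref{characters}. If $r\leq4$, then both polynomials have degree at most one.
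\end{proof}

\begin{example}
Equality can hold while many points are lost and neither matroid is modular. Take a projective plane of order $q\geq2$, and obtain $M$ by replacing its line at infinity with $\binom{q+1}{2}$ two-point lines. Merge the $q^2$ affine points to obtain a weak image $N$ with simplification $U_{3,q+2}$. The map destroys $q^2-1$ points and $q^2-1$ lines, and both linear coefficients equal $\binom{q+1}{2}-1$.
\end{example}

The $Z$-polynomial involves contractions, where a weak map may acquire loops. The flats that are not tight compensate for these loops.

\begin{theorem}\label{Z}
Let $M\to N$ be a rank-preserving weak map between matroids of rank $r$, with loops allowed. Then $[t^j]Z_M\geq[t^j]Z_N$ whenever $j\leq2$ or $j\geq r-2$. If $r\leq5$, then $Z_M-Z_N$ has nonnegative coefficients.
\end{theorem}

\begin{proof}
By symmetry, it suffices to treat $j\geq r-2$. The coefficients of $t^r$ and $t^{r-1}$ in $Z_M$ are $1$ and $W_{r-1}(M)$, and $W_{r-1}(M)\geq W_{r-1}(N)$ by Lemma \ref{fibers}. For a matroid $K$ of rank three, write $\delta(K)=W_2(K)-W_1(K)$, which is nonnegative by Lemma \ref{incidence}. The degree bound on Kazhdan--Lusztig polynomials and (\ref{linear}) give
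\begin{equation}\label{Zsecond}
[t^{r-2}]Z_M=W_{r-2}(M)+\sum_{G\in\lat_{r-3}(M)}\delta(M/G).
\end{equation}

For each $F\in\lat_{r-3}(N)$, choose a basis $B$ of $N|F$ and let $G_F=\cl_M(B)$. This is a tight flat over $F$. Let $b_F$ be the number of flats of $M$ that cover $G_F$ and are contained in $F$, and let $M'$ be the restriction of $M/G_F$ to $E\setminus F$.

If $X$ is independent in $N/F$, then $X\cup B$ is independent in $N$, hence in $M$, and so $X$ is independent in $M'$. Thus $M'\to N/F$ is a weak map between loopless matroids of rank three. We also have $W_2(M')\leq W_2(M/G_F)$ and $W_1(M')=W_1(M/G_F)-b_F$. By Theorem \ref{counts},
\begin{equation}\label{local}
\delta(N/F)\leq\delta(M')\leq\delta(M/G_F)+b_F.
\end{equation}

The flats counted by $b_F$ have rank $r-2$ in $M$ and lie over $F$. They are therefore not tight, and different $F$ contribute different flats. By Lemma \ref{fibers}, at least $W_{r-2}(N)$ flats of rank $r-2$ are tight. Hence
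\[
W_{r-2}(M)\geq W_{r-2}(N)+\sum_Fb_F.
\]
The flats $G_F$ are distinct, and every term of (\ref{Zsecond}) is nonnegative. Summing (\ref{local}) over $F$ now gives $[t^{r-2}]Z_M\geq[t^{r-2}]Z_N$.
\end{proof}

\begin{remark}
The analogue of Corollary \ref{P} fails in positive characteristic. By \cite[Proposition 1.9]{parity}, the linear coefficient of the $p$-Kazhdan--Lusztig polynomial is the number of $p$-resonant flats minus the number of points. For $p=2$, it equals $13-7$ for the non-Fano matroid and $15-7$ for its weak image, the Fano matroid.
\end{remark}

\section{Functoriality}

The complex that we attached to $M$ depends on the target $N$. In this section we show that no functorial construction could have replaced it.

Let $\M$ be the category of loopless rank three matroids on $\{1,\dots,5\}$, in which a morphism $X\to Y$ is a permutation $\sigma$ such that $\sigma X\to Y$ is a weak map. We use three kinds of objects. The first is $U=U_{3,5}$. For a triple $s$, the matroid $M_s$ has all triples except $s$ as bases. For a pair $p$, the matroid $N_p$ has as bases the triples that do not contain $p$. Whenever $p\subset s$, there are weak maps
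\[
U\to M_s\to N_p.
\]

\begin{example}
The maps $\varphi_2$ do not compose. The line $12$ of $U$ is sent to the line $123$ of $M_{123}$, and then to the line $123$ of $N_{12}$. But $12$ is not tight for $U\to N_{12}$, so the direct map sends it to zero. This is the example of \cite[Section 4]{Stamps} with one more element.
\end{example}

Stamps repairs this failure by passing to the homotopy category. For Kazhdan--Lusztig coefficients, no other choice of linear maps repairs it.

\begin{theorem}\label{nogo}
Let $\varepsilon\in\{0,1\}$, and let $T$ be a functor from $\M$ to rational vector spaces such that
\[
[T(X)]=[\lat_2(X)]-\varepsilon\,[\lat_1(X)]
\]
as representations of $\Aut(X)$ for every object $X$. Then the maps $T(U)\to T(M_s)$ and $T(U)\to T(N_p)$ are not both surjective, for any triple $s$ and pair $p$.
\end{theorem}

\begin{proof}
Suppose that both are surjective for one choice of $s$ and $p$, and hence by symmetry for all choices. Let $K(X)$ be the kernel of $T(U)\to T(X)$. By functoriality, $\sigma K(X)=K(\sigma X)$ for every permutation $\sigma$, and
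\[
K(M_s)\subseteq K(N_p)\qquad\text{whenever } p\subset s.
\]
For $X=M_s$ or $N_p$, surjectivity gives $[K(X)]=[T(U)]-[T(X)]$ as representations of $\Aut(X)$.

Passing from $U$ to $M_{123}$ keeps the points and replaces the three lines $12,13,23$ by a single line. Thus $K(M_{123})$ is the two-dimensional irreducible representation of the symmetric group $S_{\{1,2,3\}}$.

Next, consider the vectors fixed by the transposition $(12)$, as a representation of $S_{\{3,4,5\}}$. The orbits of $(12)$ on the points of $U$ correspond to the points of $N_{12}$. Its orbits on the lines of $U$ correspond to the six lines of $N_{12}$, together with the extra orbit $\{12\}$. Since $(12)$ fixes every flat of $N_{12}$, the subspace of $K(N_{12})$ fixed by $(12)$ is one-dimensional, and $S_{\{3,4,5\}}$ acts trivially on it.

Let $v_{12}$ span this subspace. It is fixed by the stabilizer of the pair $12$, so $v_{\sigma(12)}=\sigma v_{12}$ defines a nonzero vector $v_p$ for every pair $p$. The transposition $(12)$ fixes a nonzero vector of $K(M_{123})$, and $K(M_{123})\subseteq K(N_{12})$. Hence $v_{12}\in K(M_{123})$, and then $v_{13}$ and $v_{23}$ lie in $K(M_{123})$ as well. The sum of these three vectors is invariant under $S_{\{1,2,3\}}$, so it is zero. By symmetry,
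\[
v_{ab}+v_{ac}+v_{bc}=0\qquad\text{for every triple } abc.
\]
Adding the relations for $abc$ and $abd$ and subtracting those for $acd$ and $bcd$ gives $v_{ab}=v_{cd}$. Any two pairs in a five-element set are joined by a sequence of pairs in which consecutive ones are disjoint. Therefore all the $v_p$ are equal, and $3v_{12}=0$. This is a contradiction.
\end{proof}

We say that a functor on weak maps \emph{extends} $\IH$, or its stalk, if it takes each loopless matroid to that graded representation of its automorphism group. Following \cite{EMPV}, a functor is \emph{valuative} if it takes the complex of every matroid subdivision to a split exact sequence. We need only the case of a matroid $X$ cut into two pieces $X_1$ and $X_2$ along a common facet $X_{12}$, where the sequence is
\[
0\to T(X)\to T(X_1)\oplus T(X_2)\to T(X_{12})\to0.
\]

\begin{corollary}\label{answer}
No functor extending $\IH$ or its stalk sends all rank-preserving weak maps between loopless matroids to surjections. No functor extending the stalk is valuative.
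\end{corollary}

\begin{proof}
Restrict the functor to $\M$, and let $T$ be its degree two part in the case of $\IH$ and its degree one part in the case of the stalk. By Proposition \ref{characters}, Theorem \ref{nogo} applies with $\varepsilon=0$ and $\varepsilon=1$, respectively. This proves the first statement.

The hyperplane $z_1+z_2+z_3=2$ cuts the base polytope of $U$ into those of $M_{123}$ and $N_{45}$. Their common facet belongs to $U_{2,3}\oplus U_{1,2}$, which has four points and four lines, so its stalk vanishes in degree one. If the functor extending the stalk were valuative, then $T(U)\to T(M_{123})\oplus T(N_{45})$ would be an isomorphism. Both components would be surjective, contrary to Theorem \ref{nogo}.
\end{proof}

\begin{remark}
The proof of Theorem \ref{nogo} is unchanged if a trivial summand is added to each $T(X)$, so it also applies to the degree one part of the Chow ring. Hence surjections between Chow rings, such as those in \cite[Section 8.4]{EMPV}, cannot respect all symmetries and all compositions at once. This is in tension with the functoriality asserted there. It does not affect the numerical monotonicity, which involves one weak map at a time.
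\end{remark}

\section{Future Directions}

We close with two questions that our results leave open.

\subsection{The Quadratic Coefficient}

Write $W_{i,j}$ for the number of pairs $F\subset G$ of flats of ranks $i$ and $j$. By the formula of \cite{EPW} for the quadratic coefficient, the first remaining case of Conjecture \ref{nasr} is the following.

\begin{question}
Is $W_{2,4}-W_{1,4}-W_{2,3}+W_{1,2}+W_3-W_2$ weakly decreasing along weak maps between loopless matroids of rank five?
\end{question}

The proof of Theorem \ref{main} passes from the Hodge theory of $N$ to the incidence structure of $M$ through the fact that $x(G)$ is determined by the sums of $x$ over the points of $N|G$. We do not know a substitute for this step in degree two.

\subsection{Functors Without Symmetry}

The proof of Theorem \ref{nogo} uses permutations of the ground set in an essential way. It says nothing about constructions that depend on an ordering of the elements, as broken circuits do.

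\begin{question}
Is there a valuative functor with Poincar\'e polynomial $P_M$ on the category whose morphisms are only the weak maps given by the identity of an ordered ground set?
\end{question}

\appendix

\section{Appendix}

For $k=2$, the proof of Theorem \ref{main} is a statement about graphs. The bases of a line $F$ of $N$ are the edges of a complete multipartite graph, whose parts are the points of $N$ in $F$. Lemma \ref{fibers} says that the tight lines over $F$ cut this graph into smaller complete multipartite graphs. This is close to the setting of Graham and Pollak \cite{GP}, who cut a complete graph into complete bipartite graphs.

In this case, Lemma \ref{index}(2) follows from the Cauchy--Schwarz inequality. Let $A_1,\dots,A_m$ be the points of $N|X$, where $m\geq2$. Put $n_i=|A_i|$, $n=\sum_in_i$, $u_i=x(A_i)$, and $u=\sum_iu_i$. Then
\[
\lambda_X(x)=nu-\sum_in_iu_i\qquad\text{and}\qquad2q_X(x)=u^2-\sum_iu_i^2.
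\]
If $\lambda_X(x)=0$, then $n^2u^2\leq\big(\sum_in_i^2\big)\big(\sum_iu_i^2\big)$. Since $\sum_in_i^2<n^2$, we get $q_X(x)<0$ unless every $u_i$ vanishes. Thus Theorem \ref{Z} and the rank three case of Corollary \ref{P} do not depend on Theorem \ref{hessian}.

\begin{thebibliography}{99}

\bibitem{BK} J.~G. Basterfield and L.~M. Kelly, A characterization of sets of $n$ points which determine $n$ hyperplanes, \emph{Proc. Cambridge Philos. Soc.} 64 (1968), 585--588.

\bibitem{BHMPW} T.~Braden, J.~Huh, J.~P. Matherne, N.~Proudfoot, and B.~Wang, Singular Hodge theory for combinatorial geometries, arXiv:2010.06088.

\bibitem{parity} T.~Braden, J.~Huh, J.~P. Matherne, N.~Proudfoot, and B.~Wang, The parity module of a matroid, arXiv:2610.20234.

\bibitem{dBE} N.~G. de Bruijn and P.~Erd\H{o}s, On a combinatorial problem, \emph{Indag. Math.} 10 (1948), 421--423.

\bibitem{CO} C.~Cho and J.~Oxley, Weak maps and the Tutte polynomial, arXiv:2501.15606.

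\bibitem{EMPV} B.~Elias, D.~Miyata, N.~Proudfoot, and L.~Vecchi, Categorical valuative invariants of polyhedra and matroids, arXiv:2401.06869.

\bibitem{EPW} B.~Elias, N.~Proudfoot, and M.~Wakefield, The Kazhdan--Lusztig polynomial of a matroid, \emph{Adv. Math.} 299 (2016), 36--70.

\bibitem{Engstrom} A.~Engstr\"om, Topological representation of matroids from diagrams of spaces, arXiv:1002.3441.

\bibitem{FNV} L.~Ferroni, G.~D. Nasr, and L.~Vecchi, Stressed hyperplanes and Kazhdan--Lusztig $\gamma$-positivity for matroids, arXiv:2110.08869.

\bibitem{FV} L.~Ferroni and L.~Vecchi, A master theorem for topological zeta functions of matroids, arXiv:2606.05869.

\bibitem{GPY} K.~Gedeon, N.~Proudfoot, and B.~Young, The equivariant Kazhdan--Lusztig polynomial of a matroid, \emph{J. Combin. Theory Ser. A} 150 (2017), 267--294.

\bibitem{GP} R.~L. Graham and H.~O. Pollak, On the addressing problem for loop switching, \emph{Bell System Tech. J.} 50 (1971), 2495--2519.

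\bibitem{Greene} C.~Greene, A rank inequality for finite geometric lattices, \emph{J. Combin. Theory} 9 (1970), 357--364.

\bibitem{HW} J.~Huh and B.~Wang, Enumeration of points, lines, planes, etc., \emph{Acta Math.} 218 (2017), 297--317.

\bibitem{LNR} K.~Lee, G.~D. Nasr, and J.~Radcliffe, A combinatorial formula for Kazhdan--Lusztig polynomials of sparse paving matroids, \emph{Electron. J. Combin.} 28 (2021).

\bibitem{LM} G.~Liu and A.~Mason, $h$-vector inequalities under weak maps, arXiv:2305.15600.

\bibitem{Lucas} D.~Lucas, Weak maps of combinatorial geometries, \emph{Trans. Amer. Math. Soc.} 206 (1975), 247--279.

\bibitem{MNY} S.~Murai, T.~Nagaoka, and A.~Yazawa, Strictness of the log-concavity of generating polynomials of matroids, \emph{J. Combin. Theory Ser. A} 181 (2021), 105351.

\bibitem{Oxley} J.~Oxley, \emph{Matroid Theory}, second edition, Oxford University Press, 2011.

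\bibitem{PXY} N.~Proudfoot, Y.~Xu, and B.~Young, The $Z$-polynomial of a matroid, \emph{Electron. J. Combin.} 25 (2018).

\bibitem{Stamps} M.~T. Stamps, Topological representations of matroid maps, arXiv:1104.4152.

\end{thebibliography}

\end{document}
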